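\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathcal C}
\newcommand{\Pk}{\mathcal P_k(\delta)}
\newcommand{\tW}{\widetilde W_{k,n}}

\title[All partition algebras as centralizers]{All partition algebras as centralizers for deformed rook monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

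\begin{document}

\begin{abstract}
Mazorchuk and Srivastava showed that a semi-simple complex partition algebra $\Pk$ surjects onto the centralizer of the rook monoid $R_n$ on a module spanned by restricted set-partitions. For all $k$, $n$ and $\delta$, and over every commutative ring, we determine exactly when each of the two algebras surjects onto the centralizer of the other. We then remove the semi-simplicity hypothesis by passing to Neretin's deformation of the rook monoid algebra. For $n\geq k$, the centralizer of the deformed action is $\Pk$ if and only if no non-zero scalar is annihilated by both $\delta-n+1$ and $k!$. This includes every complex $\delta$. It follows that every partition algebra over every field is the endomorphism algebra of an iterated restriction-induction of a trivial module. We also settle the range $n<k$ and the opposite centralizer for the deformed action.
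\end{abstract}

\subjclass[2020]{Primary: 20C30, 20M30; Secondary: 05A18, 18M05}
\keywords{partition algebra; rook monoid; Schur--Weyl duality; double coset algebra}
\maketitle

\section{Introduction}

A Schur--Weyl duality consists of two commuting actions, each of which generates the centralizer of the other. The partition algebra $\Pk$ of Jones and Martin, see \cite{Jo94,Ma94}, is in such a duality with the symmetric group $S_N$ when $\delta=N$. This remains true over any commutative ring, see \cite{HR05,BDM22}. However, the parameter has to be an integer, and the action of $\mathcal P_k(N)$ is faithful only for $N\geq 2k$. Over $\mathbb C$, it therefore misses all the non-semi-simple partition algebras, which are those with $\delta\in\{0,1,\dots,2k-2\}$, see \cite{Ma96,HR05}.

Mazorchuk and Srivastava \cite{MS25} replaced the symmetric group by the rook monoid $R_n$. They studied an $R_n$-module $W_{k,n}$ spanned by restricted set-partitions, which arises from the trivial module by $k$ rounds of restriction to $R_{n-1}$ and induction back. Their main result, \cite[Theorem~4.12]{MS25}, says that, over $\mathbb C$, the map
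\[
\varphi:\Pk\to\End_{R_n}(W_{k,n})
\]
is surjective if $\Pk$ is semi-simple, and that the converse holds if $n\geq k$ and $\delta\neq0$. This leaves two questions. What is the exact range of the duality? Can the non-semi-simple partition algebras be obtained in a similar way? We answer both, over an arbitrary commutative ring $K$.

The first answer is Theorem~\ref{thm:rook}: the map $\varphi$ is surjective if and only if $\delta-s$ is invertible for all integers $s$ with $0\leq s<k+\min\{n,k-1\}$. In particular, semi-simplicity is not necessary when $n\leq k-2$.

For the second question the rook monoid has to be modified, since all its complex centralizer algebras are semi-simple. We use an algebra $H_n(\delta)$ with a basis indexed by $R_n$. Over $\mathbb C$, it is Neretin's interpolation \cite{Ne25} of the double coset algebras of the pairs $S_{N-n}\subset S_N$, and its limit at $\delta=\infty$ is the rook monoid algebra. The module $W_{k,n}$ deforms to an $H_n(\delta)$-module $\tW$ of the same rank. Our main result, Theorem~\ref{thm:main}, says that, for $n\geq k$, the action of the partition algebra gives an isomorphism
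\[
\Pk\cong\End_{H_n(\delta)}(\tW)
\]
if and only if no non-zero element of $K$ is annihilated by both $\delta-n+1$ and $k!$. Over $\mathbb C$ or $\mathbb Z$, there is thus no condition on $\delta$. Theorem~\ref{thm:rest} treats all remaining cases. When $K$ is a field, the necessary and sufficient conditions are as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Algebra $A$ & $\Pk$ surjects onto $\End_A$ & $A$ surjects onto $\End_{\Pk}$\\ \hline
$KR_n$ & $\delta\notin\{0,\dots,k+\min\{n,k-1\}-1\}$ & $\delta\notin\{0,\dots,2\min\{n,k\}-2\}$\\
$H_n(\delta)$, $n<k$ & $\delta\notin\{\max\{n-1,1\},\dots,n+k-1\}$ & always\\
$H_n(\delta)$, $n=k$ & $\delta\neq n-1$ or $k!\neq0$ in $K$ & always\\
$H_n(\delta)$, $n>k$ & $\delta\neq n-1$ or $k!\neq0$ in $K$ & $\delta\notin\{n,\dots,n+k-1\}$
\end{tabular}
\end{center}

The proof in \cite{MS25} compares characters, so it depends on semi-simplicity. We work instead with invariant matrices indexed by injective tuples, as in Deligne's interpolation category \cite{De07}.

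Section~\ref{s2} introduces these matrices and the Gram determinants that we need. Section~\ref{s3} describes the two bimodules and relates them to each other and to restriction-induction. Section~\ref{s4} contains the centralizer theorems.

\section{Preliminaries}\label{s2}

Throughout, $K$ is a non-zero commutative ring, $\delta\in K$, and $k,n\geq1$. We write $[n]=\{1,\dots,n\}$ and $(t)_r=t(t-1)\cdots(t-r+1)$. An element of $K$ is \emph{regular} if multiplication by it is injective. By McCoy's theorem \cite{Mc48}, a square matrix over $K$ has zero kernel if and only if its determinant is regular. Endomorphisms of left modules are multiplied as right operators.

\subsection{Invariant matrices and partition algebras}

The following construction is standard, see \cite{De07,HR05}. Let $N$ be a large integer. Put $T=[N]^k$ and, for a finite set $I$, let $\langle I\rangle$ be the set of tuples $(x_s)_{s\in I}$ of distinct elements of $[N]$. If $X$ and $Y$ are two such sets, the $S_N$-orbit of $(x,y)\in X\times Y$ is determined by its \emph{pattern}, that is, by the equalities among its coordinates. Let $\C(X,Y)$ be the module of $K$-valued functions on patterns. We view its elements as invariant $X\times Y$ matrices and write $f^*$ for the transpose of $f$.

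The structure constants of matrix multiplication are sums of falling factorials $(N-a)_b$, so they are integer polynomials in $N$. Substituting $\delta$ for $N$ defines products $\C(X,Y)\times\C(Y,Z)\to\C(X,Z)$. A polynomial identity valid for all large $N$, such as associativity, is then valid over $K$. All counting arguments below are meant in this sense. We abbreviate $\langle I\rangle$ to $I$ and $\langle[i]\rangle$ to $i$.

The partition algebra $\Pk$ has a basis of partition diagrams, that is, set-partitions of a top row $[k]$ and a bottom row $[k']$. Diagrams are multiplied by concatenation, with a factor $\delta$ for each closed component. Send a diagram to the indicator of the pairs $(x,y)\in T\times T$ which are constant on its parts. This identifies $\Pk$ with $\C(T,T)$. Sorting the tuples in $T$ by their own equalities gives
\begin{equation}\label{eq:blocks}
\C(X,T)=\bigoplus_\pi\C(X,|\pi|),\qquad \Pk=\bigoplus_{\pi,\pi'}\C(|\pi|,|\pi'|),
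\end{equation}
with block matrix multiplication. Here $\pi$ and $\pi'$ run over the set-partitions of $[k]$, so the number of parts $|\pi|$ takes exactly the values $1,\dots,k$.

\subsection{Partial injections and marginals}

The pattern of $(x,y)\in\langle I\rangle\times\langle J\rangle$ is the partial injection $\sigma=\{(s,t):x_s=y_t\}$ from $I$ to $J$. We write $|\sigma|$ for its number of pairs, and $\sigma+(s,t)$ for the result of adding a pair. The \emph{defect} of $\sigma$ is $|I|-|\sigma|$. The indicators $o_\sigma$ of the patterns form a basis of $\C(I,J)$, and so do the elements $d_\sigma=\sum_{\tau\supseteq\sigma}o_\tau$.

For $A\subseteq I$, let $\iota_A=\iota_{I,A}\in\C(I,A)$ be the indicator of $y=x|_A$. Then $(\iota_Ag)(\sigma)=g(\sigma|_A)$ for $g\in\C(A,J)$. Hence left multiplication by $\iota_A$ is injective, sends $d_\sigma$ to $d_\sigma$, and has as its image the $f$ with $f(\sigma)=f(\sigma|_A)$ for all $\sigma$.

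The \emph{marginal} of $f\in\C(I,J)$ on $A$ is $f^A=\iota_A^*f$, the sum of $f$ over the coordinates of $x$ outside $A$. We have $(f^A)^B=f^B$ for $B\subseteq A$. If $\sigma$ has defect $v$ and $\sigma|_A$ has defect $u$ as a partial injection from $A$, then
\begin{equation}\label{eq:marg}
(o_\sigma)^A=(\delta-|J|-u)_{v-u}\,o_{\sigma|_A}.
\end{equation}
Indeed, $v-u$ coordinates remain to be chosen, and they must avoid $|J|+u$ given values.

\subsection{Standard modules and Gram determinants}

For $i\geq0$, put
\[
F_i(Y)=\sum_{A\subsetneq[i]}\iota_A\,\C(A,Y),\qquad \Delta_i(Y)=\C(i,Y)/F_i(Y).
\]
Right multiplications pass to these quotients. The module $\Delta_i(j)$ has the basis $\{d_a\}$ indexed by the injections $a:[i]\to[j]$, so it vanishes for $j<i$. The right ideal $F_i(i)$ is stable under transposition, and the quotient algebra $\Delta_i(i)$ is $KS_i$.

Consequently, $\langle w,w'\rangle=w(w')^*$ is a well-defined $KS_i$-valued pairing on $\Delta_i(Y)$. It is $KS_i$-linear in $w$ and satisfies $\langle wf,w'\rangle=\langle w,w'f^*\rangle$. Let $\beta(w,w')$ be the coefficient of the identity in $\langle w,w'\rangle$. The coefficient of $g\in S_i$ is then $\beta(w,gw')$, so the two pairings have the same radical. Right multiplications map radicals to radicals.

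Let $G_{i,j}\in\mathbb Z[t]$ be the polynomial whose value at $\delta$ is the Gram determinant of $\beta$ on $\Delta_i(j)$. The complex parameters at which standard modules degenerate are known from \cite{Ma96}, and related eigenvalues are computed in \cite{KP15}. We include a proof of the statement that we need.

\begin{lemma}\label{lem:gram}
We have $G_{i,i}=1$ and $G_{1,2}=t(t-2)$. For $i<j$, the polynomial $G_{i,j}$ is a product of factors $t-s$ with $s\in\{0,\dots,i+j-1\}$, and every $s$ with $2i\leq s\leq i+j-1$ occurs.
\end{lemma}

\begin{proof}
We work over $\mathbb Q(t)$, with $\delta=t$. For injections $a,b:[i]\to[j]$, put $\rho=\{(s,s'):a(s)=b(s')\}$ and $u=i-|\rho|$. Counting middle tuples gives $d_ad_b^*=(t-i-u)_{j-i-u}\,o_\rho$. Since $o_\rho=\sum_{\tau\supseteq\rho}(-1)^{|\tau|-|\rho|}d_\tau$, we get
\begin{equation}\label{eq:gram}
\beta(d_a,d_b)=\begin{cases}(-1)^u(t-i-u)_{j-i-u},&\rho\subseteq\mathrm{id};\\0,&\text{otherwise}.\end{cases}
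\end{equation}
This gives $G_{i,i}$ and $G_{1,2}$.

Let $S_j$ permute the values of the injections. Let $L_s=\sum_{r<s}(r\ s)$ be the Jucys--Murphy elements and put $Z=\prod_{s=i+1}^j(t-i-L_s)$. Expanding as in \cite{Ju74}, we see that $Z$ is the sum of all permutations having $1,\dots,i$ in distinct cycles, where a permutation with $c$ further cycles has weight $(-1)^{j-i-c}(t-i)^c$.

Take for $a$ the inclusion. Such a permutation can restrict to $b$ on $[i]$ only if $\rho\subseteq\mathrm{id}$. In that case, those which do are obtained from the product of the $u$ transpositions $(s\ b(s))$, $b(s)\neq s$, by inserting the other $j-i-u$ points one at a time. Each point either opens a new cycle or directly follows an already placed point outside $[i]$. Their total weight is therefore \eqref{eq:gram}.

The Gram operator is $S_j$-equivariant, and we have shown that it sends $a$ to $Za$. The element $Z$ commutes with the symmetrizer $e$ of $\{i+1,\dots,j\}$. So the Gram operator is right multiplication by $Z$ on $\mathbb Q(t)S_je$, and its eigenvalues are those of $Z$ on the spaces $eS^\mu$, where $S^\mu$ is the Specht module for $\mu\vdash j$.

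By \cite{Mu81}, on the $S^\lambda$-isotypic part of $S^\mu$, where $\lambda\vdash i$, the element $Z$ acts as $\prod(t-i-c)$, with $c$ running over the contents of the boxes of $\mu/\lambda$. By Pieri's rule, $e$ is non-zero on this part exactly when $\mu/\lambda$ is a horizontal strip. The contents of such a strip lie between $-i$ and $j-1$. The choice $\lambda=(i)$, $\mu=(j)$ gives the contents $i,\dots,j-1$.
\end{proof}

\section{The rook monoid and its deformation}\label{s3}

\subsection{The bimodule $W_{k,n}$}

We regard $R_n$ as the monoid of partial injections of $[n]$, composed from left to right. The $K$-module $W_{k,n}$ is free on the set-partitions $w$ of $[k]$ in which some parts carry distinct labels from $[n]$. These are the restricted set-partitions of \cite[Subsection~4.2]{MS25}. If all labels of $w$ lie in $\im\sigma$, then $\sigma w$ is obtained by replacing each label $\sigma(s)$ by $s$. Otherwise $\sigma w=0$.

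To apply a diagram $d$, attach $w$ to its top row. Suppose that the labelled parts lie in distinct connected components and that each of these reaches the bottom row. Then $wd=\delta^cw'$, where $w'$ is the labelled set-partition induced on the bottom row and $c$ is the number of components which miss that row. Otherwise $wd=0$.

To see that this is an action, let $d_w\in\C(n,T)$ be the indicator of the pairs $(x,y)$ such that $y$ is constant on the parts of $w$ and equals $x_s$ on a part labelled $s$. By unitriangularity, the $d_w$ form a basis. The product $d_wd$ is zero if two labels meet. Otherwise it is given by concatenation, where labels which miss the bottom row disappear. Thus, if $W_A$ denotes the span of the $w$ with label set $A$, then
\[
W_{k,n}=\bigoplus_{A\subseteq[n]}W_A,\qquad W_A\cong\Delta_{|A|}:=\Delta_{|A|}(T),
\]
compatibly with right multiplication by diagrams. Relabelling commutes with concatenation, so $W_{k,n}$ is a bimodule. Note that $\Delta_i$ is free over $KS_i$, and is non-zero exactly when $i\leq k$.

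\begin{remark}
For semi-simple $\Pk$ over $\mathbb C$, this is the bimodule described in \cite[Theorem~4.11]{MS25}. Two points of comparison need care.

First, the formula in \cite[Subsection~4.3]{MS25} also sets $wd=0$ unless the top row of $d$ refines $w$. This condition has to be omitted. Indeed, the diagrams $d=\{\{1\},\{1'\},\{2,2'\}\}$ and $d'=\{\{1,2,1',2'\}\}$ satisfy $dd'd=d$, whereas, for the unlabelled $w=\{\{1\},\{2\}\}$, it would give $wd=\delta w$ and $wd'=0$. The condition is vacuous for the diagrams $d_\mu$ whose characters are computed there.

Second, the description of $W_{k,n}$ by restriction-induction needs $k\leq n$. For $n=1$ and $k=2$, the iterated module has dimension $4$, while there are $5$ restricted set-partitions. We always use the module with the basis above.
\end{remark}

For $\tau\in R_n$, let $\lfloor\tau\rfloor$ be the operator which relabels $W_{\im\tau}$ into $W_{\dom\tau}$ and kills all other $W_A$. The next lemma is the usual M\"obius inversion for the rook monoid, cf.\ \cite{So02}.

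\begin{lemma}\label{lem:rook}
The image of $KR_n$ in $\End_K(W_{k,n})$ is spanned by the $\lfloor\tau\rfloor$. The action is faithful if $k\geq n$. Moreover,
\[
\End_{R_n}(W_{k,n})=\prod_{i=0}^{\min\{n,k\}}\End_{S_i}(\Delta_i).
\]
\end{lemma}

\begin{proof}
The element $\sigma$ acts as $\sum_{\tau\subseteq\sigma}\lfloor\tau\rfloor$, which gives the first claim by unitriangularity. The $\lfloor\tau\rfloor$ are linearly independent if $k\geq n$. They include the projections onto the $W_A$ and all relabellings between these, which gives the last claim.
\end{proof}

\subsection{The deformation}

Define
\[
H_n=H_n(\delta)=\C(n,n),\qquad \tW=\C(n,T),\qquad z=\delta-n+1.
\]
Matrix multiplication makes $\tW$ an $H_n$-$\Pk$-bimodule. Over $\mathbb C$, the algebra $H_n$ is the algebra $\mathbb O[n;\delta-n]$ of \cite{Ne25}. The part of the following statement which concerns the algebra is known, see \cite[Section~3]{Ne25}, where the limit is attributed to Olshanski.

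\begin{proposition}\label{prop:limit}
Let $\delta$ be an indeterminate, $K=\mathbb Q(\delta)$ and $q=z^{-1}$. In the bases $\{q^{n-|\sigma|}o_\sigma\}$ and $\{d_w\}$, the structure constants of $H_n$ and of its action on $\tW$ lie in $\mathbb Z[q]$. At $q=0$, they are those of $R_n$ and of its action on $W_{k,n}$.
\end{proposition}

\begin{proof}
The entry $(o_\sigma d_w)(x,y)$ counts tuples with $n-|\sigma|$ free coordinates, so it is an integer polynomial in $N$ of at most this degree. Only tuples whose free coordinates avoid $y$ contribute in that degree, and the coefficient is $d_{\sigma w}(x,y)$, read as $0$ if $\sigma w=0$. This proves the claims about the action.

Write $o_\sigma o_\tau=\sum_\rho c_\rho(N)o_\rho$. The $c_\rho(N)$ are non-negative for large $N$, and $o_\rho$ has row sums $(N-n)_{n-|\rho|}$. Comparing row sums gives $\deg c_\rho\leq n-|\sigma|-|\tau|+|\rho|$, so the rescaled constants lie in $\mathbb Z[q]$. At $q=0$ they are those of $R_n$, because $\mathbb ZR_n$ acts faithfully on $W_{n,n}$.
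\end{proof}

\subsection{Induction and restriction}

Put $M_j=\C(n,j)$. The rank one module $M_0$ is the \emph{trivial} $H_n$-module. For $i\leq n$, put $\iota_i=\iota_{[n],[i]}\in M_i$. For $s\in[n]$, put $r_s=\iota_A\iota_A^*\in H_n$, where $A=[n]\setminus\{s\}$. Left multiplication by $r_s$ sums over the coordinate $x_s$. Thus, for $f\in M_j$, $s\notin\dom\sigma$ and $U=[j]\setminus\im\sigma$, we have
\begin{equation}\label{eq:r}
(r_sf)(\sigma)=\sum_{a\in U}f(\sigma+(s,a))+(z-|U|)f(\sigma),
\end{equation}
and $r_sf$ takes the same value at $\sigma+(s,b)$ for every $b\in U$.

\begin{lemma}\label{lem:cyclic}
For $i\leq n$, we have $M_i=H_n\iota_i$. The elements $r_s-z$, for $s>i$, and $g-1$, for permutations $g$ of $\{i+1,\dots,n\}$, annihilate $\iota_i$. If $z$ is invertible, they generate its annihilator as a left ideal.
\end{lemma}

\begin{proof}
Call $\sigma\in R_n$ \emph{full} if $\im\sigma\supseteq\{i+1,\dots,n\}$. Every partial injection $\tau$ from $[n]$ to $[i]$ equals $\sigma\cap([n]\times[i])$ for some full $\sigma$. The transpose of \eqref{eq:marg} then gives $o_\sigma\iota_i=o_\tau$, proving the first claim. The second holds because $\iota_i$ does not depend on $x_{i+1},\dots,x_n$.

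Let $z$ be invertible and let $\mathcal J$ be the left ideal generated by the listed elements. Let $s>i$ lie in $\im\sigma'$, and let $\sigma$ differ from $\sigma'$ only in the preimage of $s$. By the transpose of \eqref{eq:marg}, $o_\sigma r_s$ is a multiple of $o_{\sigma'}r_s$, and the two are equal if $s\in\im\sigma$. Also, $hr_s\equiv zh$ modulo $\mathcal J$ for all $h\in H_n$.

Hence every $o_\sigma$ is congruent to a multiple of a full one. In a full $\sigma$, we may move the preimage of any $s>i$ to a point outside the domain, or permute these preimages, without changing the class of $o_\sigma$. These moves connect all full $\sigma$ with the same $\tau$. So $H_n/\mathcal J$ has a spanning set which maps bijectively to a basis of $M_i$.
\end{proof}

Fixing the last coordinate leaves $N-1$ values for the others. Therefore $o_\sigma\mapsto o_{\sigma+(n,n)}$ is a unital embedding $H_{n-1}(\delta-1)\subset H_n(\delta)$. The two algebras have the same $z$, and the embedding preserves permutations and the $r_s$. Let $\Ind$ and $\Res$ be the corresponding functors.

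\begin{proposition}\label{prop:indres}
If $z$ is invertible and $k\leq n$, then $\tW\cong(\Ind\circ\Res)^k(M_0)$.
\end{proposition}

\begin{proof}
Write $M'_i$ for the analogue of $M_i$ over $H_{n-1}(\delta-1)$. Sorting patterns by their value at $n$, if any, gives $\Res M_i\cong M'_i\oplus(M'_{i-1})^{\oplus i}$.

Let $i<n$. By Lemma~\ref{lem:cyclic}, $\Ind M'_i$ is the quotient of $H_n$ by the left ideal generated by the $r_s-z$ and $g-1$ attached to the set $\{i+1,\dots,n-1\}$. A permutation takes this set to $\{i+2,\dots,n\}$, so the same lemma gives $\Ind M'_i\cong M_{i+1}$. Thus $\Ind\Res M_i\cong M_{i+1}\oplus M_i^{\oplus i}$. This is the recursion for the Stirling numbers of the second kind, so $(\Ind\circ\Res)^k(M_0)\cong\bigoplus_\pi M_{|\pi|}$. Now apply \eqref{eq:blocks}.
\end{proof}

\section{Main results}\label{s4}

\subsection{The exact range of the duality for the rook monoid}

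\begin{theorem}\label{thm:rook}
Let $m=\min\{n,k\}$.
\begin{enumerate}
\item[(a)] The map $\varphi:\Pk\to\End_{R_n}(W_{k,n})$ is surjective if and only if $(\delta)_{k+\min\{n,k-1\}}$ is invertible. If $n\geq k$, it is then an isomorphism.
\item[(b)] The map $\psi:KR_n\to\End_{\Pk}(W_{k,n})$ is surjective if and only if $(\delta)_{2m-1}$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:blocks}, $\Delta_i$ is the orthogonal sum of the $\Delta_i(|\pi|)$. So, by Lemma~\ref{lem:gram}, the condition in (a) says that $\beta$ has invertible determinant on each of $\Delta_0,\dots,\Delta_m$.

Assume this. A $KS_i$-linear map $\Delta_i\to KS_i$ is determined by its coefficient at the identity, so it has the form $\langle-,u\rangle$. As $\Delta_i$ is free, $\End_{S_i}(\Delta_i)$ is spanned by the maps $w\mapsto\langle w,u\rangle v$. Lift $u$ and $v$ to $\C(i,T)$. Then $u^*v\in\Pk$ induces this map on $\Delta_i$. It kills $\Delta_j$ for $j>i$, because $\Delta_j(i)=0$. Surjectivity follows from Lemma~\ref{lem:rook} by triangularity. The rank of the free $K$-module $\End_{S_i}(\Delta_i)$ is the number of diagrams with $i$ propagating parts. For $n\geq k$, the map $\varphi$ is thus a surjection of free modules of equal finite rank, hence bijective.

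Conversely, suppose that $\varphi$ is surjective and the condition fails. Each $\End_{S_i}(\Delta_i)$ is a matrix algebra over $KS_i$, so we may reduce modulo a maximal ideal. We may therefore assume that $K$ is a field and that some $\Delta_i$, $i\leq m$, has a non-zero radical $Q$. If $\delta=0$ and $k=1$, the image of $\varphi$ has dimension $1$ and its target has dimension $2$, a contradiction. If $\delta=0$ and $k\geq2$, we take $i=1$, which is allowed since $G_{1,2}(0)=0$.

Now there is $w_0\in\Delta_i$ for which $\langle w_0,w_0\rangle$ is a non-zero scalar. For $i\geq1$, a set-partition with all parts labelled gives $1$. For $i=0$, the one-part set-partition gives $\delta$. Choose $0\neq w\in Q$ and a $KS_i$-linear map $\xi:\Delta_i\to KS_i$ with $\xi(w)\neq0$. The radical is stable under $\Pk$, hence under $\End_{S_i}(\Delta_i)$, so it contains $\xi(w)w_0$. But $\langle\xi(w)w_0,w_0\rangle\neq0$, a contradiction.

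(b) By Lemma~\ref{lem:rook}, $\psi$ is surjective exactly when, for $i,j\leq m$, every $\Pk$-map $\theta:\Delta_j\to\Delta_i$ is zero if $i\neq j$ and is given by an element of $KS_i$ if $i=j$. By \eqref{eq:blocks}, such a $\theta$ amounts to maps $\Delta_j(a)\to\Delta_i(a)$, $1\leq a\leq k$, which commute with right multiplications.

Let $(\delta)_{2m-1}$ be regular. If $j\geq1$, then $\theta$ is left multiplication by $w=\theta(1)\in\Delta_i(j)$. This settles the case $i\geq j$. If $i<j$ and $b:[i]\to[j]$ is an injection, then $d_b^*d_b\in F_j(j)$. Hence $0=wd_b^*d_b=\langle w,d_b\rangle d_b$. So $w$ lies in the radical, which is zero because $G_{i,j}(\delta)$ is regular.

If $j=0$, the unlabelled one-part set-partition $w_0$ generates $\Delta_0$. The diagram $E$ with parts $[k]$ and $[k']$ satisfies $w_0E=\delta w_0$ and $W_{k,n}E\subseteq Kw_0$. Thus $\delta\theta(w_0)\in Kw_0$, and so $\theta(w_0)\in Kw_0$, as required.

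If $(\delta)_{2m-1}$ is not regular, then neither is $G_{i,m}(\delta)$ for some $i<m$. For this $i$, take the least $j$ for which the radical of $\Delta_i(j)$ contains some $w\neq0$. Then $i<j\leq m$. By minimality, $w\iota_A=0$ for all $A\subsetneq[j]$. Hence $f\mapsto wf$ induces a non-zero map $\Delta_j\to\Delta_i$.
\end{proof}

\begin{example}
Let $K=\mathbb C$ and $n=1$. For $k\geq3$ and $\delta\in\{k+1,\dots,2k-2\}$, both $\varphi$ and $\psi$ are surjective, although $\Pk$ is not semi-simple. For $k\geq2$ and $\delta\in\{1,\dots,k\}$, only $\psi$ is surjective.
\end{example}

\subsection{All partition algebras as centralizers}

We turn to the action maps
\[
\Phi:\Pk\to\End_{H_n}(\tW),\qquad \Psi:H_n\to\End_{\Pk}(\tW).
\]
By \eqref{eq:blocks}, $\Phi$ is a direct sum of copies of the right multiplication maps
\[
\Phi_{i,j}:\C(i,j)\to\Hom_{H_n}(M_i,M_j),\qquad 1\leq i,j\leq k,
\]
and each of these occurs. Let $i\leq n$. Since $\iota_i$ generates $M_i$, a homomorphism $\theta$ is right multiplication by $g$ exactly when $\theta(\iota_i)=\iota_ig$. Hence $\Phi_{i,j}$ is injective, and $\theta$ lies in its image if and only if $f=\theta(\iota_i)$ satisfies
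\begin{equation}\label{eq:descent}
f(\sigma)=f(\sigma|_{[i]})\quad\text{for all }\sigma.
\end{equation}
In particular, $\Phi_{n,j}$ is always bijective.

\begin{lemma}\label{lem:descent}
Let $i<n$. The map $\Phi_{i,j}$ is bijective if $z$ is regular. It is also bijective if $j\leq n$ and no non-zero element of $K$ is annihilated by both $z$ and $j!$.
\end{lemma}

\begin{proof}
Everything that annihilates $\iota_i$ annihilates $f=\theta(\iota_i)$. In particular, $f$ is invariant under permutations of $\{i+1,\dots,n\}$. To get \eqref{eq:descent}, it therefore suffices to show that
\[
D(\sigma,b):=f(\sigma+(n,b))-f(\sigma)
\]
vanishes whenever $n\notin\dom\sigma$ and $b\in U:=[j]\setminus\im\sigma$. Evaluating $r_nf=zf$ at $\sigma$ and at $\sigma+(n,b)$ by means of \eqref{eq:r}, we find
\begin{equation}\label{eq:D}
\sum_{a\in U}D(\sigma,a)=0,\qquad zD(\sigma,b)=0.
\end{equation}
This proves the first claim.

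For the second, we need a further relation. For each $s<n$, the element $(r_s-1)\iota_i$ is fixed by the transposition $(s\ n)$. Indeed, if $s>i$, it equals $(z-1)\iota_i$. If $s\leq i$, it is the indicator of the pairs $(x,y)$ such that $x_t=y_t$ for $t\in[i]\setminus\{s\}$ and $y_s$ does not occur in $x$. Hence $h=(r_s-1)f$ is fixed by $(s\ n)$ as well.

We use induction on $u=|U|$. The case $u=1$ follows from \eqref{eq:D}. If $u\geq2$, then $|\sigma|=j-u\leq n-2$, so we can choose $s<n$ outside $\dom\sigma$. By \eqref{eq:r},
\begin{align*}
h(\sigma+(s,b))&=\sum_{a\in U\setminus\{b\}}f(\sigma+(s,a))+(z-u)f(\sigma),\\
h(\sigma+(n,b))&=\sum_{a\in U\setminus\{b\}}f(\sigma+(s,a)+(n,b))+(z-u)f(\sigma+(n,b)).
\end{align*}
The left hand sides are equal, so
\[
\sum_{a\in U\setminus\{b\}}D(\sigma+(s,a),b)+(z-u)D(\sigma,b)=0.
\]
The sum vanishes by induction. With \eqref{eq:D}, this shows that $D(\sigma,b)$ is annihilated by $z$ and by $u$. As $u$ divides $j!$, we get $D(\sigma,b)=0$.
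\end{proof}

\begin{lemma}\label{lem:torsion}
Let $n\geq2$, and let $c\in K$ be non-zero with $zc=0$.
\begin{enumerate}
\item[(a)] If $pc=0$ for a prime $p$, then $\Phi_{1,p}$ is not surjective.
\item[(b)] If $n!\,c\neq0$, then $\Phi_{1,n+1}$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in M_j$ be $S_n$-invariant with $zf=r_nf=0$. We claim that $\iota_1\mapsto f$ defines a homomorphism. If $\sigma\in R_n$, $s\notin\im\sigma$ and $A=[n]\setminus\{s\}$, then $d_\sigma\in\C(n,A)\iota_A^*=H_nr_s$ by Lemma~\ref{lem:cyclic}. So each $h\in H_n$ can be written as $\sum_{g\in S_n}a_gg+\sum_sh_sr_s$, with $a_g\in K$ and $h_s\in H_n$. If $h\iota_1=0$, then $h\iota_0=0$, as $\iota_0=\iota_1\iota_{[1],\varnothing}$. This forces $\sum a_g\in zK$. Hence $hf=(\sum a_g)f=0$, proving the claim. It remains to find such an $f$ which violates \eqref{eq:descent} for $i=1$.

In case (a), take $f=c\,o_\varnothing\in M_p$. By \eqref{eq:r}, every value of $r_nf$ is either $0$ or $(z-p)c=0$.

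In case (b), write $U=[n+1]\setminus\im\sigma$, and put $f(\sigma)=\frac{(n+1)!}{|U|}\,c$ if $1\in U$, and $f(\sigma)=0$ otherwise. If $n\notin\dom\sigma$, then $|U|\geq2$ and $\sum_{a\in U}f(\sigma+(n,a))=|U|f(\sigma)$. So $r_nf=0$ again.

In both cases, $f$ is non-zero at $\varnothing$ and zero at $\{(n,1)\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq k$. The map $\Phi:\Pk\to\End_{H_n(\delta)}(\tW)$ is injective. It is an isomorphism if and only if no non-zero element of $K$ is annihilated by both $\delta-n+1$ and $k!$.
\end{theorem}

\begin{proof}
Injectivity was noted above, and the condition is sufficient by Lemma~\ref{lem:descent}. If $c\neq0$ is annihilated by $z$ and $k!$, then some integer multiple of $c$ has prime additive order $p\leq k$. In particular $n\geq2$, and Lemma~\ref{lem:torsion}(a) applies.
\end{proof}

Together with Proposition~\ref{prop:indres}, this gives the following.

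\begin{corollary}
Let $K$ be any field and $\delta\in K$. For every $n\geq k$ with $\delta\neq n-1$, and thus for at least one of $n=k$ and $n=k+1$, we have
\[
\Pk\cong\End_{H_n(\delta)}\big((\Ind\circ\Res)^k(M_0)\big).
\]
\end{corollary}

\subsection{Prescribed marginals}

The remaining cases reduce to an extension problem. Let $1\leq l<b$ and $a\geq1$. An \emph{$(l;b,a)$-family} consists of elements $f_A\in\C(A,a)$, indexed by the $l$-subsets $A$ of $[b]$, such that $(f_A)^B=(f_{A'})^B$ whenever $B=A\cap A'$ has $l-1$ elements. The $l$-sets containing a given set are connected by one-element exchanges. Hence $f_B:=(f_A)^B$ is independent of $A\supseteq B$ for all $|B|\leq l$. The family \emph{extends} if there is $f\in\C(b,a)$ with $f^A=f_A$ for all $A$.

By a \emph{system} we mean linear maps $\theta:\C(j,b)\to\C(j,a)$, $1\leq j\leq l$, which commute with all left multiplications. A system, or an $H_l$-map $\C(l,b)\to\C(l,a)$, can be applied to $\C(A,b)$ using any bijection $A\cong[l]$.

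\begin{lemma}\label{lem:families}
The rule $f_A=\theta(\iota_A^*)$ puts both the systems and the $H_l$-maps $\C(l,b)\to\C(l,a)$ in bijection with the $(l;b,a)$-families. In both cases, $\theta$ is right multiplication by an element of $\C(b,a)$ if and only if its family extends.
\end{lemma}

\begin{proof}
For $B=A\cap A'$, apply $\theta$ to the identity $\iota_{A,B}\iota_{A,B}^*\iota_A^*=\iota_{A,B}\iota_{A',B}^*\iota_{A'}^*$ and cancel $\iota_{A,B}$. This shows that the $f_A$ form a family.

For $j\leq l$, the basis $\{d_\sigma\}$ of $\C(j,b)$ consists of the products $d_\sigma\iota_B^*$, where $B=\im\sigma$ and the first factor is taken in $\C(j,B)$. So the elements $h\iota_A^*$, with $|A|=l$ and $h\in\C(j,A)$, span $\C(j,b)$, and $\theta$ is determined by its family. Conversely, given a family, put $\theta(d_\sigma\iota_B^*)=d_\sigma f_B$. Checking on the basis $\{d_\sigma\}$ of $\C(j,A)$ gives $\theta(h\iota_A^*)=hf_A$, so $\theta$ is a system. Finally, right multiplication by $f$ has the family $\iota_A^*f=f^A$.
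\end{proof}

\begin{lemma}\label{lem:extend}
Assume that $\delta-s$ is invertible for all integers $s$ with $\max\{a,l\}\leq s<\max\{a,b\}+l$. If $a<l$, assume also that $\delta-l+1$ is regular. Then every $(l;b,a)$-family extends.
\end{lemma}

\begin{proof}
We first remove $\delta$ by rescaling. Put $u_0=\max\{l-a,0\}$ and $u_1=\max\{b-a,0\}+l$. By assumption, $\gamma_u=(\delta-a-u_0)_{u-u_0}$ is invertible for $u_0\leq u\leq u_1$. For $\sigma$ of defect $u$ in this range, put $\bar o_\sigma=\gamma_u^{-1}o_\sigma$. This covers all partial injections from an $l$-set to $[a]$, and those from $[b]$ to $[a]$ with $|\sigma|\geq\min\{a,b\}-l$. On an $(l-1)$-set, the only other possible defect is $u_0-1$, and it occurs only if $a<l$. For this defect, put $\bar o_\sigma=(\delta-l+1)o_\sigma$.

By \eqref{eq:marg}, a marginal from $[b]$ to an $l$-set, or from an $l$-set to an $(l-1)$-set, acts on the $\bar o_\sigma$ by restricting $\sigma$. These elements form a basis on each $l$-set and are linearly independent on each $(l-1)$-set. So our family corresponds to formal linear combinations $\xi_A$ of partial injections, with well-defined restrictions $\xi_B$ for all $|B|\leq l$. We need a combination $\xi$ on $[b]$ which restricts to each $\xi_A$ and involves only $\sigma$ with $|\sigma|\geq\min\{a,b\}-l$.

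For $|\tau|\leq l$, let $c_\tau$ be the coefficient of $\tau$ in $\xi_{\dom\tau}$. Put
\[
\xi=\sum_{|\tau|\leq l}c_\tau\sum_{\rho\subseteq\tau}(-1)^{|\tau|-|\rho|}\rho.
\]
Let $\dom\tau\subseteq A$. In both $\xi|_A$ and $\xi_A$, the coefficients of the partial injections containing $\tau$ add up to $c_\tau$. By unitriangularity, $\xi|_A=\xi_A$.

Suppose that $\xi$ involves some $\rho$ with $|\rho|<\min\{a,b\}-l$. Extend $\rho$ to a partial injection $\rho\sqcup\eta$ with $|\eta|=l+1$. Every $l$-set misses a point of $\dom\eta$, so $\sum_{\eta'\subseteq\eta}(-1)^{|\eta'|}(\rho\cup\eta')$ restricts to zero on every $l$-set. Subtracting a multiple of this sum replaces $\rho$ by larger partial injections. After finitely many steps, $\xi$ has the required form.
\end{proof}

\begin{lemma}\label{lem:noextend}
Let $1\leq l<b$.
\begin{enumerate}
\item[(a)] If $(\delta-b)_l$ is not invertible, then some $(l;b,b)$-family does not extend.
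\item[(b)] If $\delta-l$ is not invertible, then some $(l;l+1,l)$-family does not extend.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\nu=\delta-b$. Choose a maximal ideal $\mathfrak m$ containing $(\nu)_l$, and the least $s\geq0$ with $\nu-s\in\mathfrak m$. Then $s<l$ and $(\nu)_s\notin\mathfrak m$. For $S\subseteq[s]$ and a permutation $g$ of $\{s+1,\dots,l+1\}$, let $\sigma_{S,g}$ be the partial injection from $[l]$ to $[b]$ which is undefined on $S$, is the identity on $[s]\setminus S$, and agrees with $g$ on $\{s+1,\dots,l\}$. Put
\[
f_{[l]}=\sum_{S,g}(-1)^{|S|}\sgn(g)\,(\nu-|S|)_{s-|S|}\,o_{\sigma_{S,g}},
\]
and $f_A=0$ for all other $l$-sets. By \eqref{eq:marg}, the marginal of $f_{[l]}$ on $[l]\setminus\{t\}$ is zero. Indeed, for $t\leq s$ the terms for $S\not\ni t$ and $S\cup\{t\}$ cancel. For $t>s$, the terms whose $g$ differ by exchanging the values at $t$ and $l+1$ cancel. So we have a family, with $f_B=0$ for all $B\neq[l]$.

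Let $\mathcal T$ be the set of partial injections from $[b]$ to $[l]$ which contain the identity $\tau_0$ of $\{s+2,\dots,l\}$. For $\tau\in\mathcal T$, let $c_\tau$ be the coefficient of $o_\tau$ in $f_{\dom\tau}$. This can be non-zero only for the identity of $[l]$, where it equals $(\nu)_s$. Hence
\begin{equation}\label{eq:obstruction}
\sum_{\tau\in\mathcal T}(-1)^{|\tau|}c_\tau\notin\mathfrak m.
\end{equation}

If $f$ extends the family, then $c_\tau=\sum_{\sigma\supseteq\tau}(\nu)_{b-|\sigma|}f(\sigma)$ by \eqref{eq:marg}. Fix $\sigma\supseteq\tau_0$. The $\tau\in\mathcal T$ contained in $\sigma$ correspond to the subsets of $\im\sigma\cap[s+1]$. If this set is non-empty, their signs add up to zero. If it is empty, then $b-|\sigma|>s$, so $(\nu)_{b-|\sigma|}\in\mathfrak m$. This contradicts \eqref{eq:obstruction}.

(b) Let $f_A$ be the sum of the $o_\sigma$ over all bijections $A\to[l]$. Its marginal on an $(l-1)$-set $B$ is the sum over all injections $B\to[l]$, so this is a family. By \eqref{eq:marg}, in a marginal of an element of $\C(l+1,l)$ the coefficient of a bijection is a multiple of $\delta-l$. So it cannot be $1$.
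\end{proof}

\subsection{The remaining cases of the deformed duality}

\begin{theorem}\label{thm:rest}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n<k$. Then $\Phi$ is surjective if and only if $(\delta-n)_k$ is invertible and, in case $n\geq2$, the element $\delta-n+1$ is regular.
\item[(b)] If $n\leq k$, then $\Psi$ is an isomorphism. If $n>k$, then $\Psi$ is surjective if and only if $(\delta-n)_k$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Assume the conditions and let $1\leq a,b\leq k$. The map $\Phi_{b,a}$ is always surjective for $b=n$, and it is surjective for $b<n$ by Lemma~\ref{lem:descent}. For $b>n$, apply Lemmas~\ref{lem:families} and~\ref{lem:extend} with $l=n$. The integers $s$ in the latter lie between $n$ and $n+k-1$, and $a<n$ forces $n\geq2$.

Conversely, suppose that $\delta-s$ is not invertible, where $n\leq s<n+k$. If $s=n$, then $\Phi_{n+1,n}$ is not surjective, by Lemmas~\ref{lem:families} and~\ref{lem:noextend}(b). If $s>n$, put $b=\min\{s,k\}$. Then $b>n$ and $0\leq s-b<n$, so $\Phi_{b,b}$ is not surjective, by Lemmas~\ref{lem:families} and~\ref{lem:noextend}(a). Finally, let $n\geq2$ and $zc=0$ with $c\neq0$. Either $n!\,c\neq0$, or some multiple of $c$ has prime order $p\leq n$. In both cases, Lemma~\ref{lem:torsion} shows that $\Phi$ is not surjective.

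(b) By \eqref{eq:blocks} and transposition, a $\Pk$-endomorphism of $\tW$ amounts to maps $\theta:\C(j,n)\to\C(j,n)$, $1\leq j\leq k$, which commute with left multiplications. It lies in the image of $\Psi$ exactly when $\theta$ is right multiplication by an element of $H_n$. If $n\leq k$, there is a unique such element, namely $\theta(1)$. If $n>k$, then, by Lemma~\ref{lem:families}, $\Psi$ is surjective exactly when all $(k;n,n)$-families extend. Now apply Lemmas~\ref{lem:extend} and~\ref{lem:noextend}(a).
\end{proof}

Taking $n=k$ in Theorems~\ref{thm:main} and~\ref{thm:rest}(b), we obtain a duality with no exceptional parameter.

\begin{corollary}
Let $k!$ be regular in $K$, for instance $K=\mathbb C$ or $K=\mathbb Z$. Then, for every $\delta\in K$, the algebras $H_k(\delta)$ and $\Pk$ act faithfully on $\widetilde W_{k,k}$, and each is the full centralizer of the other.
\end{corollary}

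\end{document}
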